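\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\hyp}{\mathbf{H}^3}
\newcommand{\Qthree}{\mathbf{Q}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\tmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Smooth Bryant Ends and the Height Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bohle and Peters proved that an end of mean curvature $1$ in hyperbolic space
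  extends to an immersion through the ideal boundary exactly when its Bryant
  representation $F$ is single valued with a pole and $F'F^{-1}$ has a double
  pole. Their proof depends on the theory of properly embedded ends due to
  Collin, Hauswirth, and Rosenberg. We give a short proof that uses instead the
  Poisson equation for the logarithm of the Euclidean height and Riemann's
  removable singularity theorem. Integrating the same equation yields the
  quantization of the Willmore energy.
\end{abstract}

\maketitle

\section{Introduction}

A surface of mean curvature $1$ in hyperbolic $3$--space, or Bryant surface, is
the projection of a holomorphic null curve $F$ in $\SL(2,\C)$, see~\cite{Br87}.
At an end parametrized by a punctured disc, $F$ may have monodromy and its
singularity may be essential. The basic local theory of such ends is due to
Umehara and Yamada~\cite{UY93}. Collin, Hauswirth, and Rosenberg~\cite{CHR01}
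showed that properly embedded annular ends are regular and of finite total
curvature, which rules out essential singularities for them.

Bohle and Peters~\cite{BP09} introduced smooth ends, those that become immersed
discs when a point of the ideal boundary is added. Their main theorem
\cite[Theorem~1]{BP09} identifies these as the ends at which $F$ has a pole, no
monodromy, and a logarithmic derivative $F'F^{-1}$ with a double pole. The only
proof we know of is the original one. It takes the asymptotic form of $F$ from
the proofs of \cite[Theorems~3 and~4]{CHR01}, which rest on a study of the
intersections of the end with its tangent horospheres, on catenoid cousin
barriers, and on a theorem about mean curvature $1$ graphs over noncompact
domains. The monodromy is then excluded by a case distinction, and the order of
$F'F^{-1}$ is computed from a normal form for $F$.

We prove the theorem without the results of \cite{CHR01}, the case distinction,
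or the normal form. In the half space model, the Laplacian of the logarithm of
the height $h$ along a Bryant surface is minus the Euclidean Willmore integrand.
At a smooth end this integrand is smooth across the puncture, so $h$ is
$|z|^{2n}$ times a smooth positive function, with $n$ an integer. The norm of
$z^nF$ then has a finite nonzero limit, which excludes essential singularities
and monodromy together. The double pole is read off from the equation
$\det F'=0$. Apart from the Bryant representation, we need only Riemann's
removable singularity theorem and the local solvability of Poisson's equation.

Two ingredients come from the earlier proofs. Diagonalizing the monodromy and
controlling entries of $F$ by the height is the method of
\cite[Theorem~3]{CHR01}, cf.~\cite{UY93}. That smoothness forbids fractional
powers of $|z|$ in the height is the idea of \cite{BP09}. The formula for
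$\Delta\log h$ is a routine computation for which we claim no novelty. Our point
is that it determines the height before anything is known about the singularity
of $F$.

In the last section we integrate this formula to obtain the quantization of the
Willmore energy, which is derived in \cite{BP09} from the quaternionic Pl\"ucker
formula \cite{FLPP01}. The results of \cite{BP09} on soliton spheres and on
Bryant's quartic differential are not treated here.

\section{The Bryant Representation in the Half Space}

We work in $\hyp=\{(w,h)\in\C\times\R\mid h>0\}$ with the metric
$(|dw|^2+dh^2)/h^2$. Its ideal boundary in $S^3=\R^3\cup\{\infty\}$ is
$\partial\hyp=\{h=0\}\cup\{\infty\}$. A holomorphic map $F=\tmat{a&b\\c&d}$ into
$\SL(2,\C)$ is \emph{null} if $\det F'=0$. Bryant's theorem \cite{Br87} states
that a conformal immersion $f=(w,h)\colon M\to\hyp$ of a suitably oriented
Riemann surface has mean curvature $1$ precisely when
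\begin{equation}\label{eq:wh}
  w=\frac{a\bar c+b\bar d}{|c|^2+|d|^2},\qquad h=\frac1{|c|^2+|d|^2}
\end{equation}
for a holomorphic null immersion $F$ of the universal covering $\tilde M$. Any
two such $F$ differ by a constant right factor in $\SU(2)$. Constant left
factors in $\SL(2,\C)$ act on $f$ by isometries. These extend to M\"obius
transformations of $S^3$ and are transitive on $\partial\hyp$.

We need two formulas in a holomorphic coordinate $z=x+iy$. The first expresses
$F'F^{-1}$ in terms of $f$. With $F^*=\bar F^t$, equation~\eqref{eq:wh} and
$\det F=1$ give
\begin{equation}\label{eq:hermitian}
  FF^*=\frac1h\dmat{|w|^2+h^2&w\\ \bar w&1}=T\dmat{h&0\\0&h^{-1}}T^*,
  \qquad T=\dmat{1&w\\0&1}.
\end{equation}
Since $F^*$ is antiholomorphic, $F'F^{-1}=(FF^*)_z(FF^*)^{-1}$. The product rule
therefore yields
\begin{equation}\label{eq:logder}
  F'F^{-1}=T\dmat{h_z/h&w_z\\ q&-h_z/h}T^{-1},\qquad
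  q=\frac{\overline{w_{\bar z}}}{h^2}.
\end{equation}
Conjugation by $T$ preserves the lower left entry and the determinant, so
\begin{equation}\label{eq:q}
  q=c'd-cd',\qquad q\,w_z=-(h_z/h)^2.
\end{equation}

The second formula concerns the Euclidean geometry of $f$. Let $\lambda^2|dz|^2$
be the metric induced from $\R^3$, let $\nu$ be the Euclidean unit normal with
vertical component $\nu_3$, and let $H$ be the Euclidean mean curvature. With
$\nabla=(\partial_x,\partial_y)$ and $\Delta=\partial_x^2+\partial_y^2$, every
conformal immersion satisfies
\[
  \Delta h=2H\lambda^2\nu_3,\qquad |\nabla h|^2=\lambda^2(1-\nu_3^2),
\]
and its hyperbolic mean curvature is $hH+\nu_3$. For a Bryant surface we have
$(hH+\nu_3)^2=1$ and hence
\begin{equation}\label{eq:poisson}
  \Delta\log h=\frac{\lambda^2}{h^2}\,\bigl(2hH\nu_3+\nu_3^2-1\bigr)
  =-H^2\lambda^2.
\end{equation}

\section{Characterization of Smooth Ends}

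In this section we prove the theorem of Bohle and Peters. Let $D\subset\C$ be an
open disc centered at $0$, let $D^*=D\setminus\{0\}$, and let $\tilde D^*$ be
its universal covering. Smooth means $C^\infty$, and the pole order of a matrix
is the largest pole order of its entries.

\begin{Def}[\cite{BP09}]
  A Bryant surface $f\colon D^*\to\hyp$ is a \emph{smooth end} if it is the
  restriction of a smooth conformal immersion $f\colon D\to S^3$ with
  $f(0)\in\partial\hyp$.
\end{Def}

The definition in \cite{BP09} is phrased in the ball model, which differs from
ours by a M\"obius transformation of $S^3$.

\begin{The}[\cite{BP09}]\label{T:main}
  Let $f\colon D^*\to\hyp$ be the Bryant surface represented by a holomorphic
  null immersion $F\colon\tilde D^*\to\SL(2,\C)$. Then $f$ is a smooth end if
  and only if $F$ is single valued on $D^*$, has a pole at $0$, and the pole
  order of $F'F^{-1}$ at $0$ is $2$.
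\end{The}

\begin{proof}
  We show that at a smooth end $F$ is single valued and has a pole. The rest of
  the theorem, in both directions, is Lemma~\ref{L:pole} below. We are free to
  shrink $D$ and to replace $F$ by $AFB$ with constant $A\in\SL(2,\C)$ and
  $B\in\SU(2)$.

  Let $f$ be a smooth end and choose $A$ so that $f(0)\neq\infty$. Then $w$ and
  $h$ are smooth on $D$ and $h(0)=0$. Because $f$ is immersed at $0$, the
  function $H^2\lambda^2$ is smooth on $D$ as well. After shrinking $D$, there
  is a smooth function $v\colon D\to\R$ with $\Delta v=-H^2\lambda^2$: cut off
  the right hand side and take its logarithmic potential. By \eqref{eq:poisson},
  $\log h-v$ is harmonic on $D^*$, so $he^{-v}=|\varphi|^2$ for a holomorphic
  function $\varphi$ on $\tilde D^*$. As $he^{-v}$ is bounded near $0$,
  Riemann's theorem, in the form of Lemma~\ref{L:riemann} below, gives a real
  number $n\geq0$ such that
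  \begin{equation}\label{eq:height}
    h=|z|^{2n}\rho,\qquad \rho \text{ smooth and positive on } D.
  \end{equation}
  Thus $|z|^{2n}=h/\rho$ is smooth and vanishes at $0$, so $n$ is a positive
  integer.

  Taking the trace in \eqref{eq:hermitian}, we find that the sum of the squared
  moduli of the entries of $z^nF$ is
  \begin{equation}\label{eq:norm}
    \|z^nF\|^2=\frac{1+|w|^2+h^2}{\rho},
  \end{equation}
  which has a finite positive limit at $0$. Continuation around $0$ multiplies
  $F$ from the right by a matrix in $\SU(2)$, and we choose $B$ so that this
  matrix is $\diag(\zeta,\bar\zeta)$. The moduli of the entries of $z^nF$ are
  then single valued. By \eqref{eq:norm} they are bounded near $0$, and at least
  one entry does not tend to zero. That entry is single valued by
  Lemma~\ref{L:riemann}, whence $\zeta=1$. So $z^nF$ is single valued, and by
  \eqref{eq:norm} it extends holomorphically to $0$ with a nonzero value. This
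  means that $F$ has a pole of order $n$.
\end{proof}

\begin{Lem}\label{L:riemann}
  Let $\varphi\not\equiv0$ be a holomorphic function on $\tilde D^*$ whose
  modulus is single valued on $D^*$ and bounded near $0$. Then
  $\varphi=z^\mu\varphi_0$, where $\mu\geq0$ is real, $\varphi_0$ is holomorphic
  on $D$, and $\varphi_0(0)\neq0$. In particular, if $|\varphi|$ does not tend
  to zero at $0$, then $\varphi$ is single valued.
\end{Lem}

\begin{proof}
  Continuation around $0$ preserves $|\varphi|$, so it multiplies $\varphi$ by a
  constant $e^{-2\pi i\alpha}$ with $0\leq\alpha<1$. The function
  $z^\alpha\varphi$ is single valued and bounded near $0$, hence holomorphic on
  $D$. If $k$ is its vanishing order, put $\mu=k-\alpha$. Boundedness of
  $\varphi$ gives $\mu\geq0$.
\end{proof}

\begin{Lem}\label{L:pole}
  Let $F\colon D^*\to\SL(2,\C)$ be a holomorphic null immersion with a pole of
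  order $n\geq1$ at $0$. Then the pole order of $F'F^{-1}$ is at least $2$ and
  at most $2n$. It equals $2$ if and only if $F$ represents a smooth end.
\end{Lem}

\begin{proof}
  Multiplying $F$ from the left by $\tmat{0&-1\\1&0}$ if necessary, we can write
  $(c,d)=z^{-n}(c_0,d_0)$ with $c_0$, $d_0$ holomorphic on $D$ and not both zero
  at $0$. By \eqref{eq:wh}, $w$ extends smoothly to $D$ and $h$ has the form
  \eqref{eq:height}. The function $q=z^{-2n}(c_0'd_0-c_0d_0')$ has pole order at
  most $2n$, so $w_{\bar z}=h^2\bar q$ vanishes at $0$. So do $h$ and $dh$.
  Hence $f(0)\in\partial\hyp$ and $df_0=(w_z(0)\,dz,0)$, and $f$ is a smooth end
  if and only if $w_z(0)\neq0$.

  By \eqref{eq:q} and \eqref{eq:height},
  \[
    z^2q\cdot w_z=-(n+z\rho_z/\rho)^2\longrightarrow-n^2\neq0
    \qquad\text{as } z\to0.
  \]
  Thus $q$ has pole order at least $2$, with equality if and only if
  $w_z(0)\neq0$. Finally, $F'F^{-1}$ has the same pole order as its entry $q$,
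  because in \eqref{eq:logder} the terms $T$, $T^{-1}$, and $w_z$ are bounded
  near $0$ and $h_z/h=O(|z|^{-1})$.
\end{proof}

\begin{Rem}
  The passage from \eqref{eq:poisson} to \eqref{eq:height} is the planar case of
  B\^ocher's theorem on isolated singularities of positive harmonic functions
  \cite[Chapter~3]{ABR01}. It supplies the lower bound for the height that, for
  a general properly embedded end, is obtained in \cite{CHR01} from a catenoid
  cousin barrier.
\end{Rem}

\section{The Willmore Energy}

We now apply \eqref{eq:poisson} and \eqref{eq:height} to \emph{compact Bryant
surfaces with smooth ends}. These are the conformal immersions $f\colon M\to S^3$
of compact Riemann surfaces that are Bryant surfaces away from finitely many
points $p_1,\dots,p_k$ and have smooth ends at these points. By
Theorem~\ref{T:main}, every branch of $F$ has a pole at $p_j$, of an order $n_j$
that does not depend on the branch. After an isometry of $\hyp$ no end lies at
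$\infty$. The Willmore energy is then the Euclidean integral $W=\int_MH^2\,dA$.

\begin{The}[\cite{BP09}]\label{T:energy}
  Every compact Bryant surface with smooth ends satisfies $W=4\pi N$, where
  $N=n_1+\dots+n_k$.
\end{The}

\begin{proof}
  Remove a coordinate disc $\{|z|<\varepsilon\}$ around each $p_j$ and call the
  remaining surface $M_\varepsilon$. With $r=|z|$, equation~\eqref{eq:poisson},
  the divergence theorem, and \eqref{eq:height} give
  \[
    \int_{M_\varepsilon}H^2\,dA
    =\sum_{j=1}^k\int_{r=\varepsilon}\partial_r\log h\,|dz|
    =\sum_{j=1}^k2\pi\varepsilon\Bigl(\frac{2n_j}{\varepsilon}+O(1)\Bigr).
  \]
  Let $\varepsilon\to0$.
\end{proof}

For completeness we recall how the energies of spheres follow. The argument is
that of \cite{BP09}, where the use of the quadric
$\Qthree=\{[a,b,c,d,e]\in\CP^4\mid ad-bc=e^2\}$ is credited to Pinkall. A curve
in $\Qthree$ is null if its tangent lines lie in $\Qthree$. On the affine part
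$\{e=1\}=\SL(2,\C)$ this is the condition $\det F'=0$. Here, and only here, we
use the following result: a holomorphic null immersion $\CP^1\to\Qthree$ of
degree $N\geq1$ exists if and only if $N\notin\{2,3,5,7\}$. See Bryant
\cite{Br88,Br19} for the exclusions and the even degrees, and Heller \cite{He20}
for the odd degrees $N\geq9$. The curves of degree $1$ are the lines in
$\Qthree$.

\begin{Cor}[\cite{BP09}]
  For $M=\CP^1$, the numbers $N$ that occur in Theorem~\ref{T:energy} are the
  positive integers other than $2$, $3$, $5$, and $7$.
\end{Cor}

\begin{proof}
  Loops around the ends generate the fundamental group of the punctured sphere,
  so $F$ is rational by Theorem~\ref{T:main}. It defines a null curve
  $\Phi=[a,b,c,d,1]\colon\CP^1\to\Qthree$ of degree $N$. By \eqref{eq:wh} we
  have $f=P\circ\Phi$, where
  \[
    P[a,b,c,d,e]=\frac{(a\bar c+b\bar d,\ |e|^2)}{|c|^2+|d|^2}.
  \]
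  The map $P$ is smooth near the image of $\Phi$, since
  $|z^nc|^2+|z^nd|^2=1/\rho$ does not vanish at an end. As $f$ is an immersion,
  so is $\Phi$.

  Conversely, let $\Phi\colon\CP^1\to\Qthree$ be a null immersion of degree $N$.
  A generic hyperplane is transversal to both $\Phi$ and $\Qthree$, and a
  projective automorphism of $\Qthree$ takes it to $\{e=0\}$. The resulting null
  immersion $F$ has exactly $N$ poles, all simple. They are smooth ends by
  Lemma~\ref{L:pole}.
\end{proof}

\end{document}
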